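\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,esint}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\R^d}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\PP}{\mathcal P}
\newcommand{\AEd}{\text{\bf\AE}(\Rd)}
\newcommand{\Ts}{T^{\mathrm{sym}}_\mu}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\dv}{div}
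\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[The symmetric tangent bundle]{The symmetric tangent bundle to a measure\\ and the stability of Wasserstein distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let the points of a measure $\mu$ on $\Rd$ move for a short time $h$. When the velocity is a vector field, Arroyo-Rabasa, Aussedat and Bouchitt\'e described the first-order behaviour of the displaced measure in the distance $W_1$. They left open the simplest case in which mass splits, that of two opposite velocities $\pm\sigma$. We treat arbitrary random velocities. For every $p\in[1,2]$, two of them produce measures at $W_p$-distance $o(h)$ if and only if their means differ by a divergence-free field and, at $\mu$-a.e.\ point $x$, their laws agree modulo a convolution ideal $I_\mu(x)$ that is read from the blow-ups of $\mu$. If one velocity is deterministic, this holds for all $p<\infty$, and the ideal can be replaced by a vector space $\Ts(x)$. We deduce exactly when the difference quotients converge in the Arens-Eells space. We also solve the problem left open: the splitting along $\pm\sigma$ costs $o(h)$ if and only if $\dv(\sigma\mu)$ lies in the little Besov space $b^{-1}_{1,\infty}$, if and only if the blow-ups of $\mu$ become invariant along $\sigma$ in measure.
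\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One way to find the directions tangent to a singular measure $\mu$ on $\Rd$ is to displace $\mu$ slightly and to measure the effect with a transport distance. For a vector field $\sigma\in(L^1_\mu)^d$ this was carried out by Arroyo-Rabasa, Aussedat and Bouchitt\'e \cite{AAB}. The relevant object is the Monge-Kantorovich (MK) tangent bundle $T_\mu(x)$ of \cite{BCJ}, which coincides with the decomposability bundle of \cite{AM}. Its sections are the fields for which $\dv(\sigma\mu)$ belongs to the Arens-Eells space $\AEd$. Writing $\sigma_N$ for the component of $\sigma$ normal to $T_\mu$, the main theorem of \cite{AAB} gives
\begin{equation}\label{AABlimit}
\lim_{h\to0}\ \sup_{u\in\Lip_1\cap C^1}\int\Big(\frac{u(x+h\sigma)-u(x)}h-\nabla u\cdot\sigma\Big)d\mu=2\int|\sigma_N|\,d\mu .
\end{equation}
As a consequence, with $\mu_h^\sigma=(\mathrm{id}+h\sigma)_\sharp\mu$, the quotients $(\mu^\sigma_h-\mu)/h$ converge in $\AEd$ exactly when $\sigma\in T_\mu$ a.e.

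Vector fields do not account for all the ways of leaving $\mu$, because mass can split. The general velocity in Wasserstein geometry is a \emph{measure field} $\xi=(\xi_x)$, which assigns a probability law on velocities to each point \cite{AGS,Gi}. It produces the curve
\[
\mu_h^\xi:=\text{law of }X+hV,\qquad X\sim\mu,\quad V\sim\xi_X .
\]
Here $T_\mu$ no longer gives the answer, even for the symmetric splitting $\widehat{\mu^\sigma_h}=\frac12(\mu_h^\sigma+\mu_h^{-\sigma})$. The set
\begin{equation}\label{defTsym}
\mathcal T_\mu^{\rm sym}:=\big\{\sigma\in(L^1_\mu)^d\ :\ W_1(\widehat{\mu^\sigma_h},\mu)=o(h)\big\}
\end{equation}
contains the sections of $T_\mu$ and can be larger. Its characterization is left open in \cite[Remark 4.5]{AAB}. The closest earlier work is that of Aussedat \cite{A26}, for $d=1$ and $\sigma\equiv1$. It shows that the condition in \eqref{defTsym} does not depend on the Wasserstein exponent and that some singular measures satisfy it, and it characterizes the opposite, maximal rate by porosity.

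In this paper we characterize $\mathcal T_\mu^{\rm sym}$ for every $\mu$ and in every dimension. This is a special case of a criterion for two arbitrary measure fields to produce tangent curves.

\medskip
\paragraph{\bf Construction of the ideal $I_\mu(x)$ and of the bundle $\Ts(x)$}
Given kernels $\Phi_x\in L^1(\Rd)$, we shrink each $\Phi_x$ to scale $h$, centre it at $x$ and integrate in $\mu$. The families for which the result tends to $0$ in $L^1$ are the sections of a field $I_\mu(x)$ of closed convolution ideals. For finite measures $\alpha,\beta$ we write $\alpha\equiv_x\beta$ if $(\alpha-\beta)*L^1\subset I_\mu(x)$. The translations that are trivial for this relation form a vector space
\[
\Ts(x):=\{v\in\Rd\ :\ \delta_v\equiv_x\delta_0\}.
\]

\paragraph{\bf Main results}
Let $b_\xi(x)$ be the mean of $\xi_x$. Theorem~\ref{main} states that, for $1\le p\le2$ and any measure fields with finite $p$-th moment,
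\begin{equation}\label{intromain}
W_p(\mu_h^\xi,\mu_h^\zeta)=o(h)\iff
\begin{cases}\dv\big((b_\xi-b_\zeta)\mu\big)=0,\\ \xi_x\equiv_x\zeta_x\quad\text{for $\mu$-a.e. }x.\end{cases}
\end{equation}
In particular, for square integrable fields, tangency in $W_1$ and tangency in $W_2$ are the same. The criterion also holds along any prescribed sequence of scales, with the ideal attached to that sequence. If $\zeta_x=\delta_{\tau(x)}$ is deterministic, \eqref{intromain} holds for all $p\in[1,\infty)$, and its last condition says that $\xi_x$ is concentrated on $\tau(x)+\Ts(x)$. We draw three consequences.

\begin{enumerate}
\item The set $\mathcal T_\mu^{\rm sym}$ is the space of sections of $\Ts$. With $\rho_h$ a mollifier at scale $h$,
\[
\sigma\in\mathcal T_\mu^{\rm sym}\iff h\,\|\dv(\sigma\mu)*\rho_h\|_{L^1}\to0 .
\]
Thus the little Besov space $b^{-1}_{1,\infty}$ plays for $\Ts$ the role that $\AEd$ plays for $T_\mu$. Equivalently, the blow-ups of $\mu$ at $x$ become invariant along $\sigma(x)$, in $\mu$-measure (Corollary~\ref{sym}).
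\item The quotients $(\mu_h^\xi-\mu)/h$ converge in $\AEd$ if and only if, almost everywhere, $b_\xi\in T_\mu$ and $\xi_x$ is concentrated on $\Ts(x)$. Formula \eqref{AABlimit} extends to all measure fields whose fluctuations lie in $\Ts$, and to a two-sided estimate for all others (Corollary~\ref{AE}).
\item For $1<p\le2$, we determine exactly when $h^{-1}W_p(\mu_h^\xi,\mu_h^\zeta)$ converges to the negative Sobolev norm of $\dv((b_\xi-b_\zeta)\mu)$ (Corollary~\ref{speed}).
\end{enumerate}

The endpoint $p=2$ is the delicate case of \eqref{intromain}. For $p<2$ it suffices to mollify a Kantorovich potential $u$ at a large scale $M$, but the gain $M^{p-2}$ disappears at $p=2$. There we test against functions modulated by $e^{iu/M^2}$, and use that a real second-order operator with constant coefficients becomes invertible when a nonzero imaginary constant is added to it. For $p>2$, $d\ge2$ and two random fields, the right-hand side of \eqref{intromain} remains necessary, but we do not know whether it is always sufficient.

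Section~\ref{sec:ex} shows that two natural simplifications are false. Convergence in measure of the blow-ups cannot be replaced by invariance of all Preiss tangent measures, and the ideal in \eqref{intromain} cannot be replaced by $\Ts$.

\section{Preliminaries}

Throughout, $\mu$ is a Borel probability measure on $\Rd$, with no moment assumption (for infinite measures, see Remark~\ref{Radon}). We write $L^1$ for the real Lebesgue space of $\Rd$, $\|\cdot\|$ for its norm and for the total variation, $\D=C_c^\infty(\Rd)$, and $\Lip_1$ for the $1$-Lipschitz functions. Balls are open. For $\phi\in L^1$ we set $\phi_t=t^{-d}\phi(\cdot/t)$ and $\widehat\phi(k)=\int e^{-ik\cdot y}\phi(y)\,dy$. We fix an even probability density $\rho\in\D$ supported in $B_{1/2}$.

We also fix a set of scales $H\subset(0,1]$ accumulating at $0$. \emph{All limits in $h$ are taken as $h\to0$ in $H$.} The main case is $H=(0,1]$.

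\subsection{Measure fields and Wasserstein distances}

For $1\le p<\infty$, $W_p^p(\alpha,\beta)\in[0,\infty]$ is the minimum of $\E|Y-Y'|^p$ over $Y\sim\alpha$, $Y'\sim\beta$. By Kantorovich duality \cite[Thm 5.10]{Vi},
\begin{equation}\label{dual}
W_p^p(\alpha,\beta)=\sup\Big\{\int f\,d\alpha-\int g\,d\beta\ :\ f,g\in C_b,\ f(y)-g(y')\le|y-y'|^p\Big\}.
\end{equation}
For $p=1$ one may take $f=g$ bounded and $1$-Lipschitz.

Let $\PP^p_\mu$ be the set of Borel families $\xi=(\xi_x)$ of probability measures with $\iint|v|^p\,d\xi_x\,d\mu<\infty$. A vector field $\sigma$ is identified with $(\delta_{\sigma(x)})$. We write $\xi^\sigma$ for the shifted field $(\xi_x*\delta_{\sigma(x)})$ and $\xi^\circ:=\xi^{-b_\xi}$ for the centred part of $\xi$. Optimal plans can be selected measurably \cite[Cor.~5.22]{Vi}, so that
\begin{equation}\label{fibre}
W_p(\mu_h^\xi,\mu_h^\zeta)\le h\,d_p(\xi,\zeta),\qquad d_p(\xi,\zeta)^p:=\int W_p^p(\xi_x,\zeta_x)\,d\mu .
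\end{equation}

\subsection{Three classical tools}

The first is due to Hiai and Umegaki \cite[Thm 3.1]{HU}; see also \cite[Prop.~2.3]{AAB}.

\begin{proposition}\label{HU}
Let $B$ be a separable Banach space, and let $\mathcal F$ be a closed subspace of $L^1_\mu(\Rd;B)$ that is stable under multiplication by $L^\infty_\mu$. Let $(\Phi^n)$ be dense in $\mathcal F$ and let $F(x)$ be the closure of $\{\Phi^n_x\}_n$. Then $F(x)$ is a subspace for a.e.\ $x$, and $\mathcal F=\{\Phi:\Phi_x\in F(x)\ \mu\text{-a.e.}\}$.
\end{proposition}

\begin{proposition}[Choquet-Deny \cite{CD}]\label{CD}
Let $\alpha$ be a probability measure on $\Rd$. If $f\in C_b(\Rd)$ satisfies $f(y)=\int f(y+v)\,d\alpha(v)$ for all $y$, then every point of $\spt\alpha$ is a period of $f$.
\end{proposition}

\begin{proposition}[Superposition principle {\cite[Thm 3.4]{AC}}]\label{super}
Let $(m_t)_{t\in[0,1]}$ be a narrowly continuous curve of probability measures with $\partial_tm_t+\dv(v_tm_t)=0$ and $\int_0^1\!\int|v_t|\,dm_t\,dt<\infty$. Then there is a random absolutely continuous curve with $X_t\sim m_t$ for all $t$ and $\dot X_t=v_t(X_t)$ a.e. In particular, $W_p^p(m_0,m_1)\le\int_0^1\!\int|v_t|^p\,dm_t\,dt$.
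\end{proposition}

\subsection{The MK tangent bundle}

The space $\AEd$ is the completion of the signed measures with zero mass and finite first moment for the norm $\|f\|_{\rm KR}=\sup_{u\in\Lip_1}\langle f,u\rangle$. Let $P^\perp_\mu$ be the projection onto $T_\mu^\perp$ and $\sigma_N=P_\mu^\perp\sigma$. Besides \eqref{AABlimit}, we quote the following facts from \cite[Prop.~2.9, Prop.~3.1, Lemma 3.7, Prop.~3.8]{AAB}. They are used only for Corollary~\ref{AE}.

\begin{proposition}\label{MK}
Let $\sigma\in(L^1_\mu)^d$ and $g\in\AEd$.
\begin{enumerate}
\item $\dv(\sigma\mu)\in\AEd$ if and only if $\sigma\in T_\mu$ a.e. If $\lambda$ is a finite vector measure with $\dv\lambda\in\AEd$, then $d\lambda/d\mu\in T_\mu$ a.e.
\item $\sup_{u\in\D\cap\Lip_1}\big\{\langle g,u\rangle-\int\nabla u\cdot\sigma\,d\mu\big\}=\min\{\|\lambda-\sigma\mu\|:-\dv\lambda=g\}$.
\item $\sup_{u\in\D\cap\Lip_1}\int\nabla u\cdot\sigma_N\,d\mu=\int|\sigma_N|\,d\mu$.
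\end{enumerate}
\end{proposition}

\section{The tangent ideal of a measure}

\subsection{Construction and locality}

For a Borel family $\psi=(\psi_x)$ of signed measures with $\int\|\psi_x\|\,d\mu<\infty$, define the measure $S_h\psi$ by
\[
\langle S_h\psi,u\rangle:=\iint u(x+hv)\,d\psi_x(v)\,d\mu(x).
\]
Then $S_h\xi=\mu_h^\xi$, $\|S_h\psi\|\le\int\|\psi_x\|\,d\mu$, and $S_h(\psi*\phi)=(S_h\psi)*\phi_h$ for $\phi\in L^1$. We set
\[
\I_\mu:=\big\{\Phi\in L^1_\mu(\Rd;L^1)\ :\ \|S_h\Phi\|\to0\big\},
\]
and localize this space in the way $T_\mu$ is constructed in \cite{BCJ,AAB}.

\begin{proposition}\label{ideal}
There is a measurable field of closed subspaces $I_\mu(x)\subset L^1$, unique up to null sets, such that
\begin{equation}\label{localI}
\Phi\in\I_\mu\iff\Phi_x\in I_\mu(x)\quad\mu\text{-a.e.}
\end{equation}
Each $I_\mu(x)$ is stable under convolution with finite measures. If $H=(0,1]$, it is also stable under the dilations $\phi\mapsto\phi_t$. If $\nu\ll\mu$, then $I_\nu=I_\mu$ holds $\nu$-a.e.
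\end{proposition}

\begin{proof}
The $S_h$ are contractions, so $\I_\mu$ is a closed subspace. For $\theta\in C_b(\Rd)$,
\[
\|S_h(\theta\Phi)-\theta S_h\Phi\|\le\iint|\theta(x)-\theta(x+hv)|\,|\Phi_x(v)|\,dv\,d\mu\to0 .
\]
Hence $\I_\mu$ is stable under multiplication by $C_b$, and by bounded a.e.\ approximation under multiplication by $L^\infty_\mu$. Proposition~\ref{HU} gives \eqref{localI}.

Translating all the $\Phi_x$ by $v$ translates $S_h\Phi$ by $hv$, and so preserves $\I_\mu$. Applying this to a dense sequence of $\I_\mu$ and to rational $v$, we see that $I_\mu(x)$ is translation invariant for a.e.\ $x$. Being closed, it is then stable under convolution. Dilating all the $\Phi_x$ by $t$ changes $S_h\Phi$ into $S_{th}\Phi$, so the same argument applies to dilations when $H=(0,1]$. On the exceptional null set we put $I_\mu(x)=\{0\}$. Finally, if $\nu=\theta\mu$, then $\Phi\in\I_\nu$ if and only if $\theta\Phi\in\I_\mu$.
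\end{proof}

\subsection{The symmetric tangent bundle}

\begin{definition}
For finite signed measures $\alpha,\beta$, we write $\alpha\equiv_x\beta$ if $(\alpha-\beta)*\phi\in I_\mu(x)$ for every $\phi\in L^1$. For families, $\xi\equiv\zeta$ means that $\xi_x\equiv_x\zeta_x$ for $\mu$-a.e.\ $x$. We set $G_\mu(x):=\{v:\delta_v\equiv_x\delta_0\}$. When $H=(0,1]$, this set is denoted $\Ts(x)$ and called the \emph{symmetric tangent bundle}.
\end{definition}

The relation $\equiv_x$ is preserved by convolution, so $G_\mu(x)$ is a closed subgroup of $\Rd$. By \eqref{localI} and the separability of $L^1$, two measure fields satisfy
\begin{equation}\label{equivTV}
\xi\equiv\zeta\iff\|(\mu_h^\xi-\mu_h^\zeta)*\f_h\|\to0\quad\text{for every }\f\in\D .
\end{equation}

\begin{lemma}\label{group}
\begin{enumerate}
\item A probability measure $\alpha$ satisfies $\alpha\equiv_x\delta_a$ if and only if $\spt\alpha\subset a+G_\mu(x)$.
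\item Let $H=(0,1]$. Then $\Ts(x)$ is a vector space depending measurably on $x$, and
\[
e\in\Ts(x)\iff e\cdot\nabla\f\in I_\mu(x)\ \text{ for all }\f\in\D\iff e\cdot\nabla\rho\in I_\mu(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may take $a=0$. If $\spt\alpha\subset G_\mu(x)$, then $(\alpha-\delta_0)*\phi=\int(\delta_v-\delta_0)*\phi\,d\alpha(v)$ lies in $I_\mu(x)$. Conversely, let $\alpha\equiv_x\delta_0$, let $\phi\in L^1$, and let $g\in L^\infty$ annihilate $I_\mu(x)$. The function $f(y)=\langle g,\delta_y*\phi\rangle$ satisfies the hypothesis of Proposition~\ref{CD}. Hence $\langle g,(\delta_v-\delta_0)*\phi\rangle=0$ for $v\in\spt\alpha$, and the Hahn-Banach theorem gives $v\in G_\mu(x)$.

(ii) A subgroup stable under positive dilations is a vector space. The first equivalence follows by differentiating or integrating $t\mapsto\delta_{te}*\f$. If $e\cdot\nabla\rho\in I_\mu(x)$, then $(e\cdot\nabla\f)*\rho_t=\f*(e\cdot\nabla\rho_t)\in I_\mu(x)$ for all $t>0$, and we let $t\to0$. Measurability follows because $\dist(e\cdot\nabla\rho,I_\mu(x))$ is measurable in $x$ and continuous in $e$.
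\end{proof}

\subsection{Description by blow-ups}

For $x\in\spt\mu$, let $\mu_{x,h}(A):=\mu(x+hA)/\mu(B(x,h))$. We recall a standard covering estimate. Partition $\Rd$ into cubes $Q$ of diameter $h/2$. Since $Q\subset B(x,h)$ for $x\in Q$, every Borel $f\ge0$ satisfies
\begin{equation}\label{cover}
\int\frac{f(x)}{\mu(B(x,h))}\,d\mu\le\sum_Q\sup_Qf .
\end{equation}
The choice $f(x)=\mu(B(x,Rh))$ gives, for all $h>0$ and $R\ge1$,
\begin{equation}\label{tight}
\int\mu_{x,h}(B_R)\,d\mu\le C_dR^d .
\end{equation}

\begin{proposition}\label{blow}
Let $\Phi\in L^1_\mu(\Rd;L^1)$ with $\Phi_x\in\D$ for every $x$. Then $\Phi_x\in I_\mu(x)$ a.e.\ if and only if, for every $w\in\Rd$, $(\mu_{x,h}*\Phi_x)(w)\to0$ in $\mu$-measure.
\end{proposition}

\begin{proof}
Each condition holds for $\Phi$ if and only if it holds for all the $\one_{E_n}\Phi$, where $E_n\uparrow\Rd$. So we may assume that $\spt\Phi_x\subset B_R$ and $\|\Phi_x\|_{C^d}\le R$ for all $x$, with $R\ge1$. Put
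\[
f_h(z):=h^dS_h\Phi(z)=\int\Phi_y\Big(\frac{z-y}h\Big)d\mu(y),\qquad r_h(x,w):=\frac{f_h(x+hw)}{\mu(B(x,h))}.
\]
With $R'=R+|w|$ we have
\[
|r_h(x,w)-(\mu_{x,h}*\Phi_x)(w)|\le\mu_{x,h}(B_{R'})\fint_{B(x,R'h)}\|\Phi_y-\Phi_x\|_\infty\,d\mu(y).
\]
The right-hand side tends to $0$ in measure, by \eqref{tight} and by Lebesgue differentiation for maps into the separable space of continuous functions vanishing at infinity. So the second condition means that $r_h(\cdot,w)\to0$ in measure.

If $\Phi\in\I_\mu$, then $\partial^\alpha\Phi\in\I_\mu$ for $|\alpha|\le d$, because $I_\mu(x)$ is closed and translation invariant. By \eqref{cover} and the embedding $W^{d,1}\subset L^\infty$ on cubes,
\[
\int|r_h(x,w)|\,d\mu\le C\sum_{|\alpha|\le d}h^{|\alpha|-d}\|\partial^\alpha f_h\|=C\sum_{|\alpha|\le d}\|S_h\partial^\alpha\Phi\|\to0 .
\]
Conversely, $|f_h(z)|\le R\,\mu(B(z,Rh))$, and Fubini's theorem gives
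\[
\|S_h\Phi\|=\int_{B_R}\int\frac{|f_h(x+hw)|}{\mu(B(x+hw,Rh))}\,d\mu(x)\,dw .
\]
The integrand is at most $R$. It is also at most $|r_h(x,w)|$ times the ratio $\mu(B(x,h))/\mu(B(x,(R-|w|)h))$, which for fixed $w$ is bounded in $L^1_\mu$ by \eqref{tight}. If $r_h(\cdot,w)\to0$ in measure for every $w$, bounded convergence yields $\|S_h\Phi\|\to0$.
\end{proof}

\section{Stability of the Wasserstein distances}

\subsection{Statements}

\begin{theorem}\label{main}
Let $1\le p<\infty$ and $\xi,\zeta\in\PP^p_\mu$. Consider the conditions
\begin{enumerate}[label={\rm(\Alph*)}]
\item $W_p(\mu_h^\xi,\mu_h^\zeta)=o(h)$;
\item $\dv((b_\xi-b_\zeta)\mu)=0$ and $\xi\equiv\zeta$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item {\rm(A)} implies {\rm(B)}.
\item If $p\le2$, then {\rm(B)} implies {\rm(A)}.
\item Let $H=(0,1]$ and let $p$ be arbitrary. Then {\rm(B)} implies {\rm(A)} provided that, for a.e.\ $x$, $\xi_x$ and $\zeta_x$ have the same image under the projection onto $\Ts(x)^\perp$. This proviso follows from {\rm(B)} if $\zeta$ is deterministic or if $d=1$.
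\end{enumerate}
\end{theorem}

In view of Lemma~\ref{group}, for $H=(0,1]$, every $p\in[1,\infty)$ and every $\tau\in(L^p_\mu)^d$ we obtain
\begin{equation}\label{determ}
W_p(\mu_h^\xi,\mu_h^\tau)=o(h)\iff\begin{cases}\dv((b_\xi-\tau)\mu)=0,\\ \spt\xi_x\subset\tau(x)+\Ts(x)\quad\mu\text{-a.e.}\end{cases}
\end{equation}
The case where $p=2$, $\tau=0$ and $\xi$ is deterministic was known; see the introduction of \cite{A26}. The division into a nonlocal condition on the mean and a local condition on the fluctuations parallels the description of the geometric tangent cone in \cite{A25}, which involves a different bundle.

Theorem~\ref{main} is proved in Subsection~\ref{sec:proof}. We first derive its consequences.

\begin{corollary}[Characterization of $\mathcal T^{\rm sym}_\mu$]\label{sym}
Let $H=(0,1]$, $1\le p<\infty$ and $\sigma\in(L^p_\mu)^d$. The following are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
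\item $W_p(\widehat{\mu_h^\sigma},\mu)=o(h)$.
\item $\sigma(x)\in\Ts(x)$ for $\mu$-a.e.\ $x$.
\item $h\,\|\dv(\sigma\mu)*\rho_h\|\to0$.
\item For every $\f\in\D$, $\ \sigma(x)\cdot\int\nabla\f\,d\mu_{x,h}\to0$ in $\mu$-measure.
\item Every sequence $h_n\to0$ has a subsequence along which, for $\mu$-a.e.\ $x$, all vague cluster points of $\mu_{x,h_n}$ are invariant under translation by $\R\sigma(x)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The equivalence of (a) and (b) is \eqref{determ} for $\xi=\frac12(\delta_\sigma+\delta_{-\sigma})$ and $\tau=0$. Since $h\dv(\sigma\mu)*\rho_h=S_h(\sigma\cdot\nabla\rho)$, Lemma~\ref{group}(ii) shows that (b) and (c) are equivalent. The same lemma and Proposition~\ref{blow}, applied to $\Phi_x=\sigma(x)\cdot\nabla\f$, show that (b) and (d) are equivalent.

Assume (d). Choose a subsequence along which the convergence holds a.e., for all $\f$ in a countable family that is $C^1$-dense in each $C_c^\infty(B_R)$. For a.e.\ $x$, every cluster point $\nu$ then satisfies $\sigma(x)\cdot\nabla\nu=0$, which is (e).

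If (d) fails, there are $\f$, $\eps>0$, $h_n\to0$ and sets $E_n$ of measure at least $2\eps$ on which $|\sigma(x)\cdot\int\nabla\f\,d\mu_{x,h_n}|\ge\eps$. By \eqref{tight}, after removing from $E_n$ a set of measure at most $\eps$, we have $\mu_{x,h_n}(B_R)\le C_d2^RR^d/\eps$ for $x\in E_n$ and all integers $R\ge1$. Along any subsequence, the points lying in infinitely many $E_n$ form a set of measure at least $\eps$. At each of them, vague compactness gives a cluster point that is not invariant. So (e) fails.
\end{proof}

For $d=1$ and $\sigma\equiv1$, condition (e) says that the cluster points are multiples of the Lebesgue measure. This settles the corresponding question in \cite{A26}.

\begin{remark}\label{Radon}
Suppose that $\mu$ is a Radon measure of infinite mass, $\sigma\in(L^1_\mu)^d$, and $W_1$ is read as the KR norm of the difference, as in \cite{AAB}. Then (a), (b) and (c) remain equivalent. Indeed, Proposition~\ref{ideal} and Lemma~\ref{group} do not use finiteness. With $\xi=\frac12(\delta_\sigma+\delta_{-\sigma})$, the family $(\xi-\delta_0)*\f$ is still $\mu$-integrable, and (a) puts it in $\I_\mu$ by \eqref{TVW} below, which gives (b). For the converse, restrict $\sigma$ and $\mu$ to $B_R$. This changes $h^{-1}W_1$ by at most $\int_{B_R^c}|\sigma|\,d\mu$.
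\end{remark}

Next we extend \eqref{AABlimit}. For $\xi\in\PP^1_\mu$, set $D_h^\xi\mu:=(\mu_h^\xi-\mu)/h$. It belongs to $\AEd$, as a Bochner integral of the dipoles $(\delta_{x+hv}-\delta_x)/h$. Define
\[
F_h(\mu,\xi):=\sup_{u\in\Lip_1\cap C^1}\iint\Big(\frac{u(x+hv)-u(x)}h-\nabla u(x)\cdot v\Big)d\xi_x(v)\,d\mu(x).
\]

\begin{corollary}\label{AE}
Let $H=(0,1]$, $\xi\in\PP^1_\mu$, $b=b_\xi$ and
\[
r:=\iint\dist\big(v-b(x),\Ts(x)\big)\,d\xi_x(v)\,d\mu(x).
\]
Then
\begin{equation}\label{Fbounds}
2\int|b_N|\,d\mu\le\liminf_{h\to0}F_h(\mu,\xi)\le\limsup_{h\to0}F_h(\mu,\xi)\le2\int|b_N|\,d\mu+r .
\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item $F_h(\mu,\xi)\to0$;
\item $D_h^\xi\mu$ converges in $\AEd$;
\item $b(x)\in T_\mu(x)$ and $\spt\xi_x\subset\Ts(x)$ for $\mu$-a.e.\ $x$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\xi'_x$ be the image of $\xi_x$ under the projection onto the affine space $b(x)+\Ts(x)$. Its mean is $b(x)$ and $d_1(\xi,\xi')\le r$. By \eqref{determ} and \eqref{fibre}, $\limsup h^{-1}W_1(\mu_h^\xi,\mu_h^b)\le r$. Since $F_h(\mu,\xi)\le F_h(\mu,b)+h^{-1}W_1(\mu_h^\xi,\mu_h^b)$, the upper bound follows from \eqref{AABlimit}.

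For the lower bound we start from duality, as in \cite{AAB}. By Proposition~\ref{MK}, $F_h(\mu,\xi)\ge\|\lambda-b\mu\|$ for some $\lambda=w\mu+\lambda^s$ with $-\dv\lambda=D_h^\xi\mu$, $\lambda^s\perp\mu$ and $w\in T_\mu$ a.e. For $u\in\D\cap\Lip_1$, the reflected vector $\nabla u-2P_\mu^\perp\nabla u$ has norm at most $1$. Therefore
\begin{align*}
F_h(\mu,\xi)&\ge\int(\nabla u-2P_\mu^\perp\nabla u)\cdot(w-b)\,d\mu+\int\nabla u\cdot d\lambda^s\\
&=\langle D_h^\xi\mu,u\rangle-\int\nabla u\cdot b\,d\mu+2\int\nabla u\cdot b_N\,d\mu .
\end{align*}
The first two terms cancel as $h\to0$, and Proposition~\ref{MK}(iii) concludes.

For $\sigma\in T_\mu$ we have $W_1(\widehat{\mu_h^\sigma},\mu)\le\frac h2(F_h(\mu,\sigma)+F_h(\mu,-\sigma))=o(h)$, so $T_\mu\subset\Ts$ a.e. Hence (c) means $b_N=0$ and $r=0$, and implies (a). If $b_N=0$, then $F_h(\mu,\xi)=\|D_h^\xi\mu+\dv(b\mu)\|_{\rm KR}$; with \eqref{Fbounds}, this shows that (a) implies (b). Under (b), the limit is the distributional limit $-\dv(b\mu)$, so $b\in T_\mu$ a.e. Then $D^b_h\mu$ has the same limit by \eqref{AABlimit}. Thus $W_1(\mu_h^\xi,\mu_h^b)=o(h)$, and \eqref{determ} gives (c).
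\end{proof}

\begin{remark}
For a vector field, $r=0$ and \eqref{Fbounds} reduces to \eqref{AABlimit}. When $r>0$, both bounds can still be attained and the limit need not exist. The upper bound is attained for $\mu=\delta_0$ and $b=0$. For the other two claims, see Example~\ref{exriesz}(ii).
\end{remark}

\begin{corollary}\label{speed}
Let $1<p\le2$ and $\xi,\zeta\in\PP^p_\mu$. Let $w$ be the field of least $L^p_\mu$ norm such that $\dv(w\mu)=\dv((b_\xi-b_\zeta)\mu)$. Then $\liminf h^{-1}W_p(\mu_h^\xi,\mu_h^\zeta)\ge\|w\|_{L^p_\mu}$, and
\[
\lim_{h\to0}\frac{W_p(\mu_h^\xi,\mu_h^\zeta)}h=\|w\|_{L^p_\mu}\iff\xi^\circ\equiv\zeta^\circ .
\]
If $H=(0,1]$ and $\zeta$ is deterministic, this holds for all $p\in(1,\infty)$.
\end{corollary}

\begin{proof}
The field $b_\xi-b_\zeta-w$ is divergence free, so it lies in $G_\mu$ a.e., by Lemma~\ref{drift} below and Theorem~\ref{main}(i). Hence $\xi^\circ\equiv\zeta^\circ$ is equivalent to $\xi\equiv\zeta^w$, and by Theorem~\ref{main} to
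\begin{equation}\label{shifted}
W_p(\mu_h^\xi,\mu_h^{\zeta^w})=o(h).
\end{equation}
By \eqref{fibre}, this implies $\limsup h^{-1}W_p(\mu_h^\xi,\mu_h^\zeta)\le\|w\|_{L^p_\mu}$.

By gluing along an optimal plan, we realize pairs $(X,V)$ and $(X',V')$, distributed according to $\xi$ and $\zeta$, with $X+hV=X'+hV'+hZ_h$ and $\|Z_h\|_{L^p}=h^{-1}W_p(\mu_h^\xi,\mu_h^\zeta)$. Let $w_h(X')=\E[Z_h|X']$. For $u\in\D$, H\"older's inequality gives
\[
\Big|\langle D_h^\xi\mu-D_h^\zeta\mu,u\rangle-\int\nabla u\cdot w_h\,d\mu\Big|\le C\,\E\big[|Z_h|\min\{1,h|V'|+h|Z_h|\}\big]\to0 .
\]
So every weak cluster point of $(w_h)$ satisfies the constraint defining $w$. This proves the lower bound. If $\|Z_h\|_{L^p}\to\|w\|_{L^p_\mu}$, then $w_h\rightharpoonup w$ by uniqueness of the minimizer, whence $\liminf\|Z_h+w(X')\|_{L^p}\ge2\|w\|_{L^p_\mu}$. Uniform convexity gives $\|Z_h-w(X')\|_{L^p}\to0$, and \eqref{shifted} follows.
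\end{proof}

\begin{remark}
The equivalence \eqref{determ} fails for $p=\infty$. If $\mu$ is the Lebesgue measure on $[0,1]$ and $\sigma\equiv1$, then $\Ts=\R$, whereas $W_\infty(\widehat{\mu_h^\sigma},\mu)=h$.
\end{remark}

\subsection{Preliminary results}

The first lemma removes divergence-free drifts.

\begin{lemma}\label{drift}
Let $\zeta\in\PP_\mu^p$, and let $b\in(L^p_\mu)^d$ satisfy $\dv(b\mu)=0$. Then $W_p(\mu_h^{\zeta^b},\mu_h^\zeta)=o(h)$.
\end{lemma}

\begin{proof}
Proposition~\ref{super} gives a random curve with $X_t\sim\mu$ and $\dot X_t=b(X_t)$. Let $f$ be a $p$-integrable Borel map from $(\Rd,\mu)$ to a separable metric space. By Lusin's theorem, $\dist(f(X_t),f(X_0))\to0$ in probability as $t\to0$. The convergence holds in $L^p$, since all the $f(X_t)$ have the same law.

Taking $f=b$ gives $\|X_h-X_0-hb(X_0)\|_{L^p}=o(h)$. Taking $f(x)=\zeta_x$, with the metric $W_p$, we can choose $V_0\sim\zeta_{X_0}$ and $V_h\sim\zeta_{X_h}$, conditionally on the curve, so that $\|V_h-V_0\|_{L^p}\to0$. The variables $X_0+hb(X_0)+hV_0$ and $X_h+hV_h$ form the required coupling.
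\end{proof}

The next lemma replaces a pair of Kantorovich potentials by a single regular one. Without the gradient term it is an inequality of Rio's type \cite{Rio}, proved for $p=2$ in all dimensions in \cite{BB}. The supremum construction is the one used for Ilmanen's insertion lemma in \cite{Kr}. We write $\Delta_zu(y)=u(y+z)+u(y-z)-2u(y)$.

\begin{lemma}\label{potential}
Let $1<p\le2$ and $c<W_p^p(\alpha,\beta)$. There is a bounded $u\in C^1(\Rd)$ with $|\nabla u(y)-\nabla u(y')|\le C_{p,d}|y-y'|^{p-1}$ and $\int u\,d(\alpha-\beta)>c$. If $p=2$, one can require that $\Lip(\nabla u)\le4$ and
\begin{equation}\label{gap}
\int u\,d(\alpha-\beta)>c+\frac1{16}\int|\nabla u|^2\,d\beta .
\end{equation}
\end{lemma}

\begin{proof}
Take $f,g$ in \eqref{dual} with $\int f\,d\alpha-\int g\,d\beta>c$, and put
\[
f_1(y)=\sup_{y'}\big\{f(y')-2^{p-1}|y-y'|^p\big\},\qquad g_1(y)=\inf_{y'}\big\{g(y')+2^{p-1}|y-y'|^p\big\}.
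\]
Convexity of $|\cdot|^p$ gives $f\le f_1\le g_1\le g$. Since $p\le2$, we have $|a+z|^p+|a-z|^p\le2(|a|^2+|z|^2)^{p/2}\le2|a|^p+2|z|^p$. Hence $\Delta_zf_1\ge-2^p|z|^p$ and $\Delta_zg_1\le2^p|z|^p$.

Let $u$ be the supremum of all functions $w\le g_1$ such that $\Delta_zw\ge-2^p|z|^p$ for every $z$. Then $u$ belongs to this class and $f_1\le u\le g_1$. For fixed $z$, the function $\frac12(u(\cdot+z)+u(\cdot-z))-2^{p-1}|z|^p$ also belongs to the class, so it is at most $u$. Thus $|\Delta_zu|\le2^p|z|^p$. A bounded function with this property is continuous, and its gradient is $(p-1)$-H\"older with a constant $C_{p,d}$ (see \cite[Ch.~V, \S4]{St}; the dependence on $\|u\|_\infty$ is removed by scaling).

For $p=2$, the functions $2|y|^2\pm u$ are convex, so $\Lip(\nabla u)\le4$. Moreover,
\[
g(y)\ge u(y+z)-2|z|^2\ge u(y)+\nabla u(y)\cdot z-4|z|^2 .
\]
The choice $z=\nabla u(y)/8$ gives $g\ge u+|\nabla u|^2/16$, and \eqref{gap} follows.
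\end{proof}

The last lemma finds a scale at which a bounded random variable looks like a slowly varying function of the position. Its proof is the energy increment argument familiar from weak regularity lemmas \cite{FK}.

\begin{lemma}\label{regular}
Let $Y$ be a random point of $\Rd$, let $Z$ be a random vector in a Euclidean space with $|Z|\le L$, and let $K\ge2$ be an integer. There are $M\in[K^2,K^{2K^2}]$ and a function $\bar Z$ on $\Rd$ with
\[
|\bar Z|\le L,\qquad\Lip(\bar Z)\le\frac{C_dL}{KM},\qquad\E\bar Z(Y)=\E Z,
\]
such that, for every bounded Borel vector function $\Gamma$, real or complex,
\begin{equation}\label{weakreg}
\big|\E[\Gamma(Y)\cdot(Z-\bar Z(Y))]\big|\le\frac LK\|\Gamma\|_\infty+2L\,\E\big|\Gamma\big(Y+\tfrac MKN\big)-\Gamma(Y)\big| .
\end{equation}
Here $N$ is a standard Gaussian vector independent of $Y$.
\end{lemma}

\begin{proof}
Let $(\beta_t)$ be a Brownian motion independent of $(Y,Z)$, and write $Z_t:=\E[Z\,|\,Y+\beta_t]=z_t(Y+\beta_t)$ with $|z_t|\le L$. By independence of the increments, $Z_t=\E[Z\,|\,Y+\beta_r,\ r\ge t]$, so $(Z_t)$ is a reversed martingale. With $t_j=K^{4j+2}$, orthogonality gives $\sum_{j=1}^{K^2}\E|Z_{t_{j-1}}-Z_{t_j}|^2\le L^2$. Choose $j$ whose term is at most $L^2/K^2$. Put $M=K^{2j}$, $s=t_{j-1}=(M/K)^2$ and $t=t_j=(KM)^2$.

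The Gaussian average $\bar Z(y):=\E z_t(y+\beta_t)$ has the three stated properties, and $\bar Z(Y)=\E[Z_t|Y]$. Since $\E[\Gamma(Y+\beta_s)\cdot(Z-Z_s)]=0$, the expectation in \eqref{weakreg} equals
\[
\E[\Gamma(Y)\cdot(Z_s-Z_t)]+\E[(\Gamma(Y)-\Gamma(Y+\beta_s))\cdot(Z-Z_s)],
\]
and the estimate follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

\begin{proof}[Proof of assertion {\rm(i)}]
Condition (A) implies $W_1(\mu_h^\xi,\mu_h^\zeta)=o(h)$. For $\f\in\D$, it follows that
\[
\int\nabla\f\cdot(b_\xi-b_\zeta)\,d\mu=\lim_{h\to0}\frac1h\int\f\,d(\mu_h^\xi-\mu_h^\zeta)=0 .
\]
Integrating $\|(\delta_y-\delta_{y'})*\f_h\|\le h^{-1}\|\nabla\f\|\,|y-y'|$ against an optimal plan gives
\begin{equation}\label{TVW}
\|(\mu_h^\xi-\mu_h^\zeta)*\f_h\|\le h^{-1}\|\nabla\f\|\,W_1(\mu_h^\xi,\mu_h^\zeta).
\end{equation}
Hence $\xi\equiv\zeta$ by \eqref{equivTV}.
\end{proof}

\begin{proof}[Proof of assertion {\rm(ii)}]
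Assume (B).

\step{Step 1. Reductions.}
Let $b=b_\xi-b_\zeta$. Lemma~\ref{drift} and assertion (i) give $\zeta^b\equiv\zeta$, and allow us to replace $\zeta$ by $\zeta^b$. So we may assume $b_\xi=b_\zeta$.

Next, replace both $\xi_x$ and $\zeta_x$ by $\delta_0$ at the points where $\int|v|^p\,d(\xi_x+\zeta_x)$ exceeds a large constant, and then convolve both fields with $\rho_\delta$. These operations preserve (B) and the equality of the means. They move the fields arbitrarily little in $d_p$, so by \eqref{fibre} it suffices to treat the new fields. In view of \eqref{equivTV}, we may therefore assume that $\psi:=\xi-\zeta$ satisfies, for all $x$,
\begin{equation}\label{reduced}
\int d\psi_x=0,\qquad\int v\,d\psi_x=0,\qquad\int|v|^p\,d(\xi_x+\zeta_x)\le\Lambda,
\end{equation}
and that $\eps_h:=\|\mu_h^\xi-\mu_h^\zeta\|\to0$.

We now rescale. Let $X\sim\mu$, $V\sim\xi_X$, $V'\sim\zeta_X$ and $Y=X/h$. Let $\alpha_h,\beta_h$ be the laws of $Y+V$ and $Y+V'$. We must show that $W_p(\alpha_h,\beta_h)\to0$. For every bounded Borel function $w$,
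\begin{equation}\label{Lh}
L_hw:=\int w\,d(\alpha_h-\beta_h)=\E\int w(Y+v)\,d\psi_X(v),\qquad|L_hw|\le\eps_h\|w\|_\infty .
\end{equation}

\step{Step 2. The case $p<2$.}
Let $u$ be as in Lemma~\ref{potential}, or bounded and $1$-Lipschitz if $p=1$. Since $\rho$ is even, $|u-u*\rho_M|\le CM^p$. Also $|\nabla^2(u*\rho_M)|\le CM^{p-2}$, so the first-order Taylor remainder of $u*\rho_M$ at increment $v$ is at most $C\min\{|v|^p,M^{p-2}|v|^2\}$. By \eqref{reduced} and \eqref{Lh}, applied to $u*\rho_M$ and to $u-u*\rho_M$ respectively,
\[
W_p^p(\alpha_h,\beta_h)\le CM^p\eps_h+C\iint\min\{|v|^p,M^{p-2}|v|^2\}\,d|\psi_x|\,d\mu .
\]
Let $h\to0$ and then $M\to\infty$. Dominated convergence gives (A).

\step{Step 3. The case $p=2$: choice of a test function.}
Suppose that $W_2^2(\alpha_h,\beta_h)>c>0$ along a sequence $h\to0$ in $H$. Fix an integer $K\ge2$. From now on, $C$ denotes constants that depend only on $c,\Lambda,d,\rho$, and in particular not on $h$ or $K$.

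For each $h$ in the sequence, take $u$ from Lemma~\ref{potential} and set
\[
\gamma:=\int u(Y+v)\,d\psi_X(v),\qquad A:=\frac12\int v\otimes v\,d\psi_X(v),\qquad G:=|\nabla u(Y)| .
\]
By \eqref{reduced} and $\Lip(\nabla u)\le4$, we have $|\gamma|\le2\Lambda$, and $Z:=(A,\gamma)$ satisfies $|Z|\le3\Lambda$. Since $\E\gamma=L_hu$ and $G\le|\nabla u(Y+V')|+4|V'|$, inequality \eqref{gap} gives
\begin{equation}\label{apriori}
\E\gamma>c,\qquad\E G^2\le C .
\end{equation}
We shall repeatedly use
\begin{equation}\label{incr}
|u(Y+z)-u(Y)|\le G|z|+2|z|^2 .
\end{equation}
Let $M\in[K^2,K^{2K^2}]$ and $\bar Z=(\bar A,\bar\gamma)$ be given by Lemma~\ref{regular}.

Put $\kappa(s):=\max\{s-c/2,0\}$. For a real symmetric matrix $a$ and $s\in\R$ with $|(a,s)|\le3\Lambda$, define $\chi_{(a,s)}$ by
\[
\widehat{\chi_{(a,s)}}(k)=\frac{\kappa(s)\,\widehat\rho(k)}{is-ak\cdot k},
\]
with $\chi_{(a,s)}=0$ if $s\le c/2$. As $ak\cdot k$ is real, the denominator has modulus at least $c/2$ whenever $\kappa(s)\ne0$. So these functions form a bounded subset of the Schwartz class and depend continuously on $(a,s)$. They solve
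\begin{equation}\label{resolvent}
(a:\nabla^2+is)\,\chi_{(a,s)}=\kappa(s)\rho .
\end{equation}
Our test function is
\[
w:=e^{iu/M^2}q,\qquad q(y):=M^{-d}\int e^{-iu(y')/M^2}\,\chi_{\bar Z(y')}\Big(\frac{y-y'}M\Big)dy' .
\]
Differentiating under the integral sign gives $|\nabla^jq|\le CM^{-j}$ for $0\le j\le3$. In particular, by \eqref{Lh},
\begin{equation}\label{upper}
M^2|L_hw|\le CK^{4K^2}\eps_h .
\end{equation}
We show that, for large $K$, the left-hand side is bounded away from $0$.

\step{Step 4. Expansion of $L_hw$.}
Define the vector function $\Gamma$ by
\[
\Gamma(y)\cdot(a,s):=e^{iu(y)/M^2}\big(M^2a:\nabla^2q(y)+is\,q(y)\big).
\]
We claim that
\begin{equation}\label{expand}
\big|M^2L_hw-\E[\Gamma(Y)\cdot Z]\big|\le\omega(K),
\end{equation}
where $\omega(K)$ does not depend on $h$ and tends to $0$ as $K\to\infty$. With $\vartheta=(u(Y+v)-u(Y))/M^2$, write
\begin{align*}
e^{-iu(Y)/M^2}w(Y+v)={}&q(Y+v)+i\vartheta q(Y)\\
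&+(e^{i\vartheta}-1-i\vartheta)q(Y)+(e^{i\vartheta}-1)\big(q(Y+v)-q(Y)\big).
\end{align*}
Expand the first term on the right to second order in $v$, multiply by $M^2e^{iu(Y)/M^2}$ and integrate in $\psi_X$. By \eqref{reduced}, the Taylor polynomial and the term $i\vartheta q(Y)$ together give exactly $\Gamma(Y)\cdot Z$. Put $\Theta=G|v|+2|v|^2$, so that $M^2|\vartheta|\le\Theta$ by \eqref{incr}. The Taylor remainder and the last two terms contribute at most
\[
C\,\E\int\Theta\,\min\Big\{1,\frac{\Theta}{M^2}+\frac{|v|}M\Big\}\,d|\psi_X|(v).
\]
We split this integral into three parts and use $\E G^2\le C$ and $M\ge K^2$. Where $|v|\le\sqrt K$ and $G\le K$, the minimum is at most $C/K$. Where $|v|\le\sqrt K$ and $G>K$, we have $\Theta\le3G^2/\sqrt K$. Where $|v|>\sqrt K$, we apply the Cauchy-Schwarz inequality. This proves \eqref{expand} with
\[
\omega(K)=\frac C{\sqrt K}+C\Big(\iint_{|v|>\sqrt K}|v|^2\,d|\psi_x|\,d\mu\Big)^{1/2}.
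\]

\step{Step 5. Lower bound.}
The bounds on $q$ and \eqref{incr} give $|\Gamma|\le C$ and
\[
|\Gamma(Y+z)-\Gamma(Y)|\le C\Big(\frac{|z|}M+\frac{G|z|+|z|^2}{M^2}\Big).
\]
By \eqref{weakreg}, $\E[\Gamma(Y)\cdot Z]$ therefore differs by at most $C/K$ from
\begin{multline*}
\E[\Gamma(Y)\cdot\bar Z(Y)]\\
=\E\int e^{i(u(Y)-u(Y-Mz))/M^2}\Big[\big(\bar A(Y):\nabla^2+i\bar\gamma(Y)\big)\chi_{\bar Z(Y-Mz)}\Big](z)\,dz .
\end{multline*}
We have $|\bar Z(Y)-\bar Z(Y-Mz)|\le C|z|/K$. So, at a further cost $C/K$, the coefficients of the operator may be evaluated at $Y-Mz$. By \eqref{resolvent}, the bracket then becomes $\kappa(\bar\gamma(Y-Mz))\rho(z)$, which can be replaced by $\kappa(\bar\gamma(Y))\rho(z)$ at the same cost.

On $\spt\rho\subset B_{1/2}$ the phase has modulus at most $G/M+\frac12$ by \eqref{incr}, so its cosine is at least $\frac12-G/M$. Finally, $\E\kappa(\bar\gamma(Y))\ge\E\gamma-c/2>c/2$ by \eqref{apriori}. Together with \eqref{expand}, this gives
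\[
\operatorname{Re}M^2L_hw\ge\frac c4-\frac CK-\omega(K).
\]
Choose $K$ so that the right-hand side exceeds $c/8$, and let $h\to0$. This contradicts \eqref{upper}.
\end{proof}

\begin{proof}[Proof of assertion {\rm(iii)}]
By Lemma~\ref{drift} and assertion (i), a divergence-free field lies in $\Ts$ a.e. Shifting $\zeta$ by such a field does not change its projection onto $(\Ts)^\perp$, so we may again assume $b_\xi=b_\zeta=:b$.

Let $X\sim\mu$ and $V\sim\xi_X$, and let $\E_x$ denote expectation given $X=x$. Let $a$ be the projection of $V-b(X)$ onto $\Ts(X)$, and put $U=V-a$. The conditional law of $U$ depends only on $b$ and on the projection of $\xi$ onto $(\Ts)^\perp$, and these are the same for $\zeta$. By the triangle inequality, it suffices to treat the case where $\zeta_x$ is the conditional law of $U$.

\step{Step 1. A flux in the ideal.}
Let $[y,y']:=(y'-y)\int_0^1\delta_{y+t(y'-y)}\,dt$, so that $-\dv[y,y']=\delta_{y'}-\delta_y$. The vector measure
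\[
\Phi_x:=\E_x\big([a,a+U]-[0,U]+[0,a]\big)
\]
satisfies $-\dv\Phi_x=\xi_x-\zeta_x$. Since $\R a\subset\Ts(x)$, we have $[a,a+U]\equiv_x[0,U]$ and $[0,a]\equiv_xa\,\delta_0$, componentwise. As $\E_xa=0$, it follows that $\Phi\equiv0$. Hence $\|S_h(\Phi*\rho_\delta)\|\to0$ for each fixed $\delta\in(0,1)$.

Take $t$ uniform on $[0,1]$ and $N\sim\rho_\delta$, independent of each other and of $(X,V)$. By a further independent choice, let $(W,F)$ be one of
\[
(a+tU+N,\,3U),\qquad(tU+N,\,-3U),\qquad(ta+N,\,3a),
\]
each with probability $\frac13$. Then $W,F\in L^p$ and $\Phi_x*\rho_\delta=\E_x[F\delta_W]$. If $\omega_x$ is the conditional law of $W$, this gives
\[
S_h(\Phi*\rho_\delta)=f_h\,\mu_h^\omega,\qquad f_h(X+hW)=\E[F\,|\,X+hW].
\]
These conditional expectations tend to $0$ in $L^1$. Their $p$-th powers are uniformly integrable, being dominated by conditional expectations of $|F|^p$. Therefore $\int|f_h|^p\,d\mu_h^\omega\to0$.

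\step{Step 2. Transport along the flux.}
For $\eta\in(0,1)$, put $\xi'=(1-\eta)\,\xi*\rho_\delta+\eta\,\omega$ and $\zeta'=(1-\eta)\,\zeta*\rho_\delta+\eta\,\omega$. The measures $m_s=(1-s)\mu_h^{\zeta'}+s\mu_h^{\xi'}$ satisfy
\[
m_s\ge\eta\,\mu_h^\omega,\qquad\partial_sm_s+\dv\big((1-\eta)h\,f_h\,\mu_h^\omega\big)=0 .
\]
Proposition~\ref{super} gives $W_p^p(\mu_h^{\xi'},\mu_h^{\zeta'})\le h^p\eta^{1-p}\int|f_h|^p\,d\mu_h^\omega=o(h^p)$. Since $d_p(\xi,\xi')+d_p(\zeta,\zeta')\le2\delta+C\eta^{1/p}$ with $C$ independent of $\delta$ and $\eta$, condition (A) follows from \eqref{fibre}.

\step{Step 3. The two special cases.}
If $\zeta$ is deterministic, the proviso follows from (B) by Lemma~\ref{group}(i). Let $d=1$. The common zero set of the Fourier transforms of $I_\mu(x)$ is symmetric and invariant under dilations. If it is $\R$, then $I_\mu(x)=\{0\}$ and $\xi_x=\zeta_x$. Otherwise it is contained in $\{0\}$. Since a point is a set of spectral synthesis \cite[Ch.~7]{Ru}, $I_\mu(x)$ then contains every function with zero integral. So $\Ts(x)=\R$ and the proviso is empty.
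\end{proof}

\section{Relations with other tangent objects}\label{sec:ex}

\subsection{The MK bundle and Preiss tangent measures}

At $\mu$-a.e.\ $x$, every tangent measure in the sense of Preiss \cite{Pr} is invariant along $T_\mu(x)$ \cite[Prop.~5.11]{AAB}. This is false for $\Ts$, so the passage to a subsequence in Corollary~\ref{sym}(e) is needed. Our example is a variant of the Cantor measures by which the strict inclusion $T_\mu\subsetneq\Ts$ is shown in \cite{A26}.

\begin{example}
Let $d=1$, $H=(0,1]$, $\ell_0=1$ and $\ell_j=\ell_{j-1}/(j+2)$. Let $\mu$ be the law of $\sum_{j\ge1}D_j\ell_j$, where the digits $D_j$ are independent and uniform on $\{0,\dots,j+1\}\setminus\{1\}$. It is carried by a union $K_j$ of intervals of length $\ell_j$ and equal mass, with $|K_j|=2/(j+2)$. So $\mu$ is singular, and $T_\mu=\{0\}$ by \cite[Prop.~6.1]{AAB} and locality.

Let $m_j$ be the normalized Lebesgue measure on $K_j$. For $\ell_{j+1}<h\le\ell_j$,
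\[
W_1(\mu,m_{j+2})\le\frac h{j+4},\qquad\|m_{j+2}-m_{j-1}\|=\frac6{j+4},\qquad h\,\|m_{j-1}'\|\le\frac2{j+2}.
\]
Hence $h\|\mu'*\rho_h\|=O(1/j)$, and $\Ts=\R$ by Corollary~\ref{sym}.

On the other hand, the Borel-Cantelli lemma shows that, for a.e.\ $x$, $D_j=0$ for infinitely many $j$. For such $j$, the interval $J$ of generation $j$ containing $x$ is adjacent to a gap of length $\ell_j$. The measure $\mu(x+\ell_j\,\cdot)/\mu(J)$ gives mass at least $1$ to $[-1,1]$ and at most $2R+2$ to $B_R$, and it vanishes on a unit interval contained in $[0,2]$. A subsequence converges to a nonzero tangent measure that is not translation invariant.
\end{example}

\subsection{Riesz products}

The common zeros of the Fourier transforms of $I_\mu(x)$ record the directions in which $\mu$ keeps oscillating at small scales. In this they resemble a wave front set; compare the $L^1$ wave front set of \cite{BaBu}. For Riesz products the whole ideal can be computed.

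Let $\theta$ be a Schwartz probability density with $\spt\widehat\theta\subset B_1$. Let $a_j\in[0,1]$, and let $n_j\in\Rd$ satisfy $|n_1|\ge4$ and $4\le|n_{j+1}|/|n_j|\to\infty$. Put
\[
P_j(x):=\theta(x)\prod_{l\le j}\big(1+a_l\cos(n_l\cdot x)\big).
\]
Then $\widehat{P_j}$ is supported in $\{|k|\le\frac43|n_j|\}$ and agrees with $\widehat{P_{j+1}}$ on $\{|k|<\frac23|n_{j+1}|\}$. By L\'evy's theorem, $P_j\,dx$ converges to a probability measure $\mu$, and $\widehat\mu=\widehat{P_j}$ on that ball. Let $\Sigma$ be the closure of the set formed by $0$ and all limits $\pm\lim_lh_ln_{j_l}$, where $h_l\to0$ in $H$, $j_l\to\infty$ and $\lim_la_{j_l}>0$.

\begin{proposition}\label{riesz}
For $\mu$-a.e.\ $x$, $\ I_\mu(x)=\{\phi\in L^1:\widehat\phi=0\text{ on }\Sigma\}$.
\end{proposition}

\begin{proof}
Let $k=\lim h_ln_{j_l}$ with $a_{j_l}\to a>0$. For fixed $k'$ and large $j$, we have $\widehat\mu(n_j+k')=\frac{a_j}2\widehat\mu(k')$. Exponentials span a dense subspace of $L^1_\mu$, so $e^{-in_{j_l}\cdot x}\to a/2$ weakly-star in $L^\infty_\mu$. For $\Phi\in\I_\mu$ and a Borel set $E$, evaluating the Fourier transform of $S_{h_l}(\one_E\Phi)$ at $n_{j_l}$ gives
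\[
0=\lim_l\int_Ee^{-in_{j_l}\cdot x}\,\widehat{\Phi_x}(h_ln_{j_l})\,d\mu=\frac a2\int_E\widehat{\Phi_x}(k)\,d\mu .
\]
So $\widehat{\Phi_x}(\pm k)=0$ a.e. Evaluation at $0$ gives $\widehat{\Phi_x}(0)=0$ a.e. Using countably many $k$ and $\Phi$, we obtain the inclusion $\subset$.

For the converse, define $j=j(h)$ by $|n_{j-1}||n_j|\le h^{-2}<|n_j||n_{j+1}|$, so that $h|n_{j-1}|\to0$ and $h|n_{j+1}|\to\infty$. We claim that, for every $\phi\in L^1$,
\begin{equation}\label{rieszest}
\|\mu*\phi_h\|\le|\widehat\phi(0)|+a_j|\widehat\phi(hn_j)|+o(1).
\end{equation}
By density we may assume that $\widehat\phi$ is smooth with compact support. Then, for small $h$,
\[
\mu*\phi_h(y)=\int P_{j-1}(y-hz)\big(1+a_j\cos(n_j\cdot(y-hz))\big)\phi(z)\,dz .
\]
By Bernstein's inequality $\|\nabla P_{j-1}\|\le C|n_{j-1}|$, replacing $P_{j-1}(y-hz)$ by $P_{j-1}(y)$ costs $O(h|n_{j-1}|)$ in $L^1$. This gives \eqref{rieszest}. If $\widehat\phi=0$ on $\Sigma$, the right-hand side of \eqref{rieszest} tends to $0$, by the definition of $\Sigma$ and the Riemann-Lebesgue lemma. So the constant family $\phi$ belongs to $\I_\mu$, and we conclude by separability.
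\end{proof}

\begin{example}\label{exriesz}
(i) Let $H=(0,1]$. Every closed symmetric cone $\Sigma\ne\{0\}$ arises in this way: take $a_j=1$ and directions $n_j/|n_j|$ whose cluster set is $\Sigma\cap\mathbb S^{d-1}$. Then $\Ts=\Sigma^\perp$, while $\xi_x\equiv_x\zeta_x$ means that $k\cdot v$ has the same law under $\xi_x$ and $\zeta_x$ for every $k\in\Sigma$. If $\Sigma$ is the union of the two axes of $\R^2$, then $\Ts=\{0\}$, and yet
\[
W_2\big(\widehat{\mu_h^\sigma},\widehat{\mu_h^\tau}\big)=o(h)\qquad\text{for }\sigma\equiv(1,1),\quad\tau\equiv(1,-1).
\]
If $\Sigma=\R^2$, then again $\Ts=\{0\}$, but this relation fails. Thus $\Ts$ does not determine which pairs of random fields are tangent.

(ii) Let $d=1$, $a_j=1$, $n_j>0$ and $\sigma\equiv1$. For $H=(0,1]$ we have $\Sigma=\R$ and $\Ts=\{0\}$. For $H=\{2\pi/n_j:j\ge2\}$ we have $\Sigma=\{0,\pm2\pi\}$ and $G_\mu=\mathbb Z$. Applying Theorem~\ref{main} to both sets of scales, we find that, over all $h>0$,
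\[
0=\liminf_{h\to0}\frac{W_1(\widehat{\mu_h^\sigma},\mu)}h<\limsup_{h\to0}\frac{W_1(\widehat{\mu_h^\sigma},\mu)}h .
\]
This quotient is $F_h(\mu,\xi)$ for $\xi=\frac12(\delta_1+\delta_{-1})$. So no exact limit formula such as \eqref{AABlimit} can hold for all measure fields.
\end{example}

\end{document}
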